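\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\CAT}{\mathrm{CAT}}

\title{Nowhere Locally Metric-Minimising Saddle Surfaces\\
from a Single Cubic Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and elementary proof of Stefan Christian Kohlmeier's density theorem: among
the smooth strictly saddle embeddings of a closed disc into \(\R^4\), those that are nowhere
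locally metric-minimising are \(C^\infty\)-dense. The approximating surfaces are explicit. We
exhibit one cubic map \(m\) such that, for every smooth map \(s_0\) from a planar domain to
\(\R^4\), the map \(s_0+tm\) is nowhere locally metric-minimising for all but countably many
\(t\). This single perturbation replaces the infinite sequence of infinitesimal isometric
deformations in the original proof.
\end{abstract}

\section{Introduction}

Anton Petrunin and Stephan Stadler showed that small pieces of a smooth strictly saddle
surface in \(\R^3\) are metric-minimising, and they predicted that \(\R^4\) behaves
differently; see \cite[Proposition 1.2 and Section 10]{PS19}. Stefan Christian Kohlmeier
\cite{Koh26} recently established this prediction in the strong form of a density theorem,
stated below as Theorem~\ref{thm:density}. The purpose of this note is to give a simpler proof.

Metric-minimising discs go back to Petrunin \cite{Pet99}. They are of interest because they
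inherit upper curvature bounds from the ambient space; see \cite{PS19} for
\(\CAT(0)\)-spaces, and the work of Alexander Lytchak and Sophia Wagner \cite{LW24} for
\(\CAT(\kappa)\)-spaces.

Kohlmeier first constructs compactly supported infinitesimal isometric deformations and
analyses the rank of their differentials. He then adds infinitely many of them to the given
surface, with estimates ensuring that no step destroys the effect of an earlier one. We need
none of these three stages. Instead, we start from his \emph{twist form}, an obstruction to
metric minimality which he applies to an explicit example. Our observation is that its
non-vanishing at a point is a polynomial condition on the derivatives of the surface. It
therefore passes from one example to almost every member of any line of maps through that
example.

Section~\ref{sec:definitions} contains the definitions and introduces our example, the cubic
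model
\begin{equation}\label{eq:model}
    m:\R^2\to\R^4,\quad m(x,y)=(x,\ y,\ xy,\ 3x^2-3xy^2-y^3).
\end{equation}
In Section~\ref{sec:deformations}, we define the twist in coordinates and shorten a twisted
surface by an explicit formula. In Section~\ref{sec:density}, we deduce the following result,
which requires no saddle assumption.

\begin{theorem}\label{thm:line}
Let \(\Omega\subset\R^2\) be open and let \(s_0:\Omega\to\R^4\) be smooth. For all but
countably many \(t\in\R\), the map \(s_0+tm\) is nowhere locally metric-minimising in
\(\Omega\).
\end{theorem}

Taking \(t\) small gives the density theorem.

\begin{theorem}[Kohlmeier, {\cite[Theorems 1.4 and 4.2]{Koh26}}]\label{thm:density}
Suppose that \(\Omega\subset\R^2\) is an open disc and \(s_0:\overline\Omega\to\R^4\) is a
smooth strictly saddle embedding. Given an integer \(k\geq0\) and \(\varepsilon>0\), some
smooth strictly saddle embedding \(s:\overline\Omega\to\R^4\) with
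\(\|s-s_0\|_{C^k(\overline\Omega)}<\varepsilon\) is nowhere locally metric-minimising in
\(\Omega\).
\end{theorem}

\paragraph{Attribution.}
The twist form is taken from \cite{Koh26}, where the idea is credited to Petrunin.
Proposition~\ref{prop:shortening} is a case of Kohlmeier's criterion
\cite[Theorem 1.2]{Koh26}, and our proof of it condenses his argument into a coordinate
calculation. The passage from the linearised metric equation to a linear algebraic system is
due to John Nash \cite{Nas56}. That generic underdetermined linear equations can be solved by
differentiation, under algebraic conditions on the jets of their coefficients, is a principle
of Mikhael Gromov \cite[Section 2.3.8]{Gro86}; see the work of Roberto De Leo \cite{DeL17} for
its application to the metric equation. Our contribution is Theorem~\ref{thm:line} and the
resulting route to Theorem~\ref{thm:density}. The proofs use only calculus and linear algebra,
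and rely on none of the cited results.

\section{Saddle and Metric-Minimising Surfaces}\label{sec:definitions}

We use the terminology of \cite{Koh26}. The coordinates on \(\R^2\) are \(x,y\), and the
subscripts \(x,y\) indicate partial derivatives. All norms \(|\cdot|\) and inner products are
Euclidean, \(\D\) stands for a closed disc, and \(\ell\) for length.

\begin{definition}
A smooth immersion \(s\) of a planar domain into \(\R^4\) is \emph{strictly saddle} if, at
each point and for each normal vector \(\nu\neq0\), the form \(II^\nu:=\langle D^2s,\nu\rangle\)
is indefinite, that is, \(\det II^\nu<0\).
\end{definition}

\begin{definition}
A \emph{shortening} of a Lipschitz map \(s:\D\to\R^d\) is a continuous map \(s':\D\to\R^d\)
with the same boundary values such that \(\ell(s'\circ\gamma)\leq\ell(s\circ\gamma)\) for
every Lipschitz curve \(\gamma\) in \(\D\), with strict inequality for at least one. A
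Lipschitz embedding without a shortening is \emph{metric-minimising}. A map on an open set
\(\Omega\) is \emph{nowhere locally metric-minimising} if none of its restrictions to discs
\(\D\subset\Omega\) is metric-minimising.
\end{definition}

\subsection*{The Cubic Model}

The derivatives of the map \eqref{eq:model} are
\begin{gather*}
    m_x=(1,0,y,6x-3y^2),\qquad m_y=(0,1,x,-6xy-3y^2),\\
    m_{xx}=(0,0,0,6),\qquad m_{xy}=(0,0,1,-6y),\qquad m_{yy}=(0,0,0,-6x-6y).
\end{gather*}
Thus \(m_x,m_y,m_{xx},m_{xy}\) form a basis of \(\R^4\) at every point, and
\begin{equation}\label{eq:model-relation}
    (x+y)\,m_{xx}+m_{yy}=0.
\end{equation}

\section{Infinitesimal Deformations}\label{sec:deformations}

In this section, \(\Omega\subset\R^2\) is open and \(s:\Omega\to\R^4\) is smooth.

\subsection{The Twist}

On the open set where \(s_x,s_y,s_{xx},s_{xy}\) are linearly independent, there are unique
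smooth functions \(a,b,c_1,c_2\) with
\begin{equation}\label{eq:relation}
    a\,s_{xx}+2b\,s_{xy}+s_{yy}=c_1s_x+c_2s_y.
\end{equation}
Where in addition \(a\neq b^2\), we define smooth functions \(\alpha,\beta\) by the linear
system
\begin{equation}\label{eq:alpha-beta}
    a\alpha+b\beta=c_1+a_x+b_y,\qquad b\alpha+\beta=c_2+b_x.
\end{equation}
By the product rule, \eqref{eq:relation} then takes the divergence form
\begin{equation}\label{eq:divergence}
    P_x+Q_y=\alpha P+\beta Q,\qquad\text{where}\quad P:=as_x+bs_y,\quad Q:=bs_x+s_y.
\end{equation}

\begin{definition}\label{def:twisted}
We call \(s\) \emph{twisted at} \(p\in\Omega\) if the following hold at \(p\):
\begin{enumerate}
    \item[(a)] \(s_x,s_y,s_{xx},s_{xy}\) are linearly independent;
    \item[(b)] \(a\neq b^2\);
    \item[(c)] \(\theta:=\alpha_y-\beta_x\neq0\).
\end{enumerate}
\end{definition}

The twist form of \cite{Koh26} is \(\theta\,dx\wedge dy\). Being twisted is an open condition
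on \(p\). It is unaffected by multiplying \(s\) by a non-zero constant, since this changes
none of \(a,b,c_1,c_2\).

\begin{proposition}\label{prop:shortening}
If \(s\) is twisted at an interior point of a disc \(\D\subset\Omega\), then \(s|_\D\) has a
shortening.
\end{proposition}

\begin{proof}
Choose a closed disc \(B\subset\operatorname{int}\D\), with centre \(p\) and radius \(r>0\),
at all of whose points \(s\) is twisted. On \(B\), put
\begin{equation*}
    \varphi(q):=r^2-|q-p|^2,\qquad \rho:=\varphi^6,\qquad f:=-\frac{(1+a)\rho}{\theta}.
\end{equation*}

\emph{Step 1:} We construct a smooth map \(Y:B\to\R^4\) such that
\begin{equation}\label{eq:goal}
    \langle Y_x,s_x\rangle=-\rho,\qquad
    \langle Y_x,s_y\rangle+\langle Y_y,s_x\rangle=0,\qquad
    \langle Y_y,s_y\rangle=-\rho.
\end{equation}
By condition (b), we can define \(\xi,\eta\) by
\begin{equation*}
    a\xi+b\eta=u:=f_y-\beta f,\qquad b\xi+\eta=v:=\alpha f-f_x.
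\end{equation*}
By condition (a), we can then define \(Y\) by
\begin{equation*}
    \langle Y,s_x\rangle=\xi,\qquad \langle Y,s_y\rangle=\eta,\qquad
    \langle Y,s_{xx}\rangle=\xi_x+\rho,\qquad 2\langle Y,s_{xy}\rangle=\xi_y+\eta_x.
\end{equation*}
Differentiating the first two of these equations and comparing with the last two gives the
first two identities in \eqref{eq:goal}. For the third, note that \(\langle Y,P\rangle=u\) and
\(\langle Y,Q\rangle=v\). Hence \eqref{eq:divergence} yields
\begin{equation*}
    \langle Y_x,P\rangle+\langle Y_y,Q\rangle
    =(u_x+v_y)-(\alpha u+\beta v)
    =(\theta f+\alpha f_y-\beta f_x)-(\alpha f_y-\beta f_x)
    =-(1+a)\rho.
\end{equation*}
By the two identities already proved, the left-hand side equals
\(-a\rho+\langle Y_y,s_y\rangle\). This establishes \eqref{eq:goal}.

\emph{Step 2:} We show that \(s+\delta Y\) is a shortening for small \(\delta>0\). Within the
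smooth functions on \(B\), a first derivative of a multiple of \(\varphi^{j+1}\) is a multiple
of \(\varphi^j\). Since \(\rho\) and \(f\) are multiples of \(\varphi^6\), the functions
\(\xi,\eta\) are multiples of \(\varphi^5\), the map \(Y\) is a multiple of \(\varphi^4\), and
\(DY\) is a multiple of \(\varphi^3\). Therefore \(Y\) extends by zero to a \(C^1\)-map on
\(\D\), and there is \(C>0\) with \(|DY(X)|^2\leq C\rho|X|^2\) on \(B\) for all \(X\in\R^2\).

Set \(\delta:=1/C\) and \(s':=s+\delta Y\). Outside \(B\) we have \(s'=s\), while on \(B\) the
identities \eqref{eq:goal} give
\begin{equation*}
    |Ds'(X)|^2=|Ds(X)|^2-2\delta\rho|X|^2+\delta^2|DY(X)|^2\leq|Ds(X)|^2-\delta\rho|X|^2.
\end{equation*}
Integrating along curves, we see that no Lipschitz curve in \(\D\) becomes longer, and that
every non-degenerate segment in \(\operatorname{int}B\) becomes strictly shorter.
\end{proof}

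\subsection{An Application to the Cubic Model}

\begin{lemma}\label{lem:model}
The map \(m\) is twisted at every point with \(x+y\neq0\).
\end{lemma}

\begin{proof}
By \eqref{eq:model-relation}, we have \(a=x+y\) and \(b=c_1=c_2=0\). So \eqref{eq:alpha-beta}
gives \(\alpha=1/(x+y)\) and \(\beta=0\), whence \(\theta=-1/(x+y)^2\).
\end{proof}

\section{The Density Theorem}\label{sec:density}

A \emph{differential polynomial} \(F[s]\) is a polynomial in finitely many partial derivatives
of the components of \(s\), with constant coefficients that do not depend on \(s\).

\begin{lemma}\label{lem:polynomial}
There is a differential polynomial \(F\) such that a smooth map \(s\) is twisted at \(p\) if
and only if \(F[s](p)\neq0\).
\end{lemma}

\begin{proof}
Let \(\Delta:=\det(s_x,s_y,s_{xx},s_{xy})\). By Cramer's rule, each of \(a,b,c_1,c_2\) is a
differential polynomial divided by \(\Delta\). Hence \(a-b^2=G/\Delta^2\) for a differential
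polynomial \(G\), and conditions (a) and (b) together say that \(W:=\Delta G\) does not vanish
at \(p\).

The quotients of differential polynomials by powers of \(W\) form a ring closed under
\(\partial_x\) and \(\partial_y\). It contains \(1/\Delta=G/W\), hence \(a,b,c_1,c_2\), and it
contains \(1/(a-b^2)=\Delta^3/W\). By \eqref{eq:alpha-beta}, it contains \(\alpha\) and
\(\beta\), and so \(\theta\). Write \(\theta=N/W^j\) with a differential polynomial \(N\), and
take \(F:=NW\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Let \(Z\) be the set of points of \(\Omega\) with rational coordinates and \(x+y\neq0\). For
\(p\in Z\), the function
\begin{equation*}
    \tau\longmapsto F[m+\tau s_0](p)
\end{equation*}
is a polynomial. It does not vanish at \(\tau=0\) by Lemma~\ref{lem:model}, so it has finitely
many zeros. Consequently, \(s_0+tm=t(m+t^{-1}s_0)\) is twisted at \(p\) for all but finitely
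many \(t\).

As \(Z\) is countable, for all but countably many \(t\) the map \(s_0+tm\) is twisted at every
point of \(Z\). Each disc \(\D\subset\Omega\) has a point of \(Z\) in its interior, so
Proposition~\ref{prop:shortening} provides a shortening on \(\D\).
\end{proof}

It remains to note that the hypotheses of Theorem~\ref{thm:density} are stable. The routine
verification is in Appendix~\ref{app:open}.

\begin{lemma}\label{lem:open}
If \(\Omega\) is an open disc and \(s_0:\overline\Omega\to\R^4\) is a smooth strictly saddle
embedding, then so is \(s_0+tm\) for all sufficiently small \(|t|\).
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Take \(s:=s_0+tm\), where \(t>0\) lies outside the countable exceptional set of
Theorem~\ref{thm:line} and is so small that Lemma~\ref{lem:open} applies and
\(t\|m\|_{C^k(\overline\Omega)}<\varepsilon\).
\end{proof}

\begin{remark}
The argument gives somewhat more than Theorem~\ref{thm:density}.
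\begin{enumerate}
    \item[(a)] If \(s_0\) is real-analytic or polynomial, then so are the approximating
    surfaces.
    \item[(b)] For each \(p\in Z\), the maps twisted at \(p\) form an open and dense subset of
    \(C^\infty(\overline\Omega,\R^4)\). Hence the nowhere locally metric-minimising maps form
    a residual set.
    \item[(c)] The model \(m\) is itself a nowhere locally metric-minimising strictly saddle
    embedding of the half-plane \(x+y>0\). Indeed, it is a graph, and \eqref{eq:model-relation}
    gives
    \(\det II^\nu=-(x+y)\langle m_{xx},\nu\rangle^2-\langle m_{xy},\nu\rangle^2<0\)
    for every normal vector \(\nu\neq0\). Regarded as a map into \(\R^d\), \(d\geq4\), it keeps
    its shortenings and is saddle in the sense that \(\det II^\nu\leq0\).
\end{enumerate}
\end{remark}

\appendix

\section{Auxiliary Proof for Section~\ref{sec:density}}\label{app:open}

\begin{proof}[Proof of Lemma~\ref{lem:open}]
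There is \(\lambda>0\) with \(|s_0(p)-s_0(q)|\geq\lambda|p-q|\) on \(\overline\Omega\).
Otherwise, since \(\overline\Omega\) is compact and convex, a sequence of pairs with
difference quotients tending to zero would subconverge either to two distinct points with the
same image, or to a point at which \(Ds_0\) has a kernel. Let \(L\) be a Lipschitz constant of
\(m\) on \(\overline\Omega\). For \(|t|L<\lambda\), the map \(s_t:=s_0+tm\) satisfies the same
inequality with the constant \(\lambda-|t|L>0\), so it is a smooth embedding.

Suppose that \(s_{t_n}\) fails to be strictly saddle for a sequence \(t_n\to0\). Then there
are points \(p_n\in\overline\Omega\) and unit normals \(\nu_n\) of \(s_{t_n}\) at \(p_n\) with
\(\det\langle D^2s_{t_n}(p_n),\nu_n\rangle\geq0\). Along a subsequence, \((p_n,\nu_n)\)
converges to a pair \((p,\nu)\), where \(\nu\) is a unit normal of \(s_0\) at \(p\) and
\(\det\langle D^2s_0(p),\nu\rangle\geq0\). This is impossible, as \(s_0\) is strictly saddle.
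\end{proof}

\end{document}
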